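# A logarithmic ceiling on the peak density of quantum rogue waves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how high a rogue wave can grow in a one-dimensional Bose gas when interparticle correlations are treated exactly. A condensate of $N$ atoms is released from its trap and quenched to an attractive contact coupling $-\kappa$. For a single-hump cloud of length $\ell$ and moderate kinetic energy, we prove that the one-body density never exceeds $C(1+\kappa\ell)\ln^2N$ times its initial peak, where $C$ is an absolute constant. At fixed $\kappa\ell$, mean-field theory instead predicts a gain proportional to $N$ for an explicit family of such clouds. The peak reduction observed numerically for the quantum Peregrine soliton therefore becomes arbitrarily large for higher waves, and a rogue wave of order $n$ requires exponentially many atoms in $n$. Conversely, any finite gain is reached with enough atoms. The proof combines an uncertainty relation for a conserved operator with the maximum principle.

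## I. Introduction

Rogue waves (RWs) are short-lived, localized peaks that tower over their surroundings. In the focusing nonlinear Schrödinger (NLS) equation their prototype is the Peregrine soliton (PS) [1], whose peak density is nine times the background. The PS starts a hierarchy whose member of order $n$ has a density gain of $(2n+1)^2$, and which ends in the RW of infinite order [2,3]. Such extreme peaks form when many solitons come into phase [4,5]. Classically, their height is limited only by the sum of the participating amplitudes [6].

Ultracold gases give controlled access to these waves. The PS has been observed in a Bose–Einstein condensate [7], and higher-order RWs are among the current targets [8]. Since a condensate contains finitely many atoms, one must ask how much of the classical hierarchy survives quantization.

Diplaris *et al.* [9] recently simulated this problem beyond the mean-field (MF) approximation. For a few tens of atoms in a box, they found a quantum PS with a lower peak and a wider core than its MF counterpart. They proposed to release the trap during the quench in order to seed higher-order RWs. They left open whether many-body (MB) versions of these waves exist, up to infinite order.

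Earlier MB studies treated the dissociation of low-order breathers [10], and the failure of MF theory near an instability after a time of order $\ln N$ [11]. Rigorous derivations of the NLS equation from contact interactions cover limited times [12]. To our knowledge, none of these results limits the peak density once the MF description has failed.

Here we obtain such a limit for the release protocol. It holds for every atom number and for all times, with no truncation of the Hilbert space. It shows that the amplitude gain is at most logarithmic in $N$, so the MF peak can be too high by a factor of order $N/\ln^2N$. We also show that arbitrarily high peaks do occur for large enough $N$, and that the logarithm in our basic inequality is optimal.

Section II introduces the model, and Sec. III the conserved operator that we use. Section IV contains the ceiling, its proof and the comparison with MF theory. Section V concludes. Appendix A treats the initial fluctuations, Appendix B the focusing example, and Appendix C the optimality of the logarithm. Throughout, $C$ and $c$ are positive absolute constants whose values may change.

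## II. Bose gas released from a 1D trap

We take $N\ge2$ bosons on the line, with $\hbar=m=1$ and

$$
H=-\frac12\sum_{j=1}^N\partial_{x_j}^2-\kappa\sum_{i<j}\delta(x_i-x_j),\qquad \kappa>0. \tag{1}
$$

The trap shapes the initial condensate orbital $\varphi$ and is switched off at $t=0$. The state is $\Psi_t=e^{-iHt}\varphi^{\otimes N}$. Its one-body density $\rho(x,t)=\langle\psi^\dagger(x)\psi(x)\rangle$, with $\psi$ the Bose field, integrates to $N$.

MF theory predicts $\kappa\rho=|q|^2$, where

$$
iq_t+\tfrac12q_{xx}+|q|^2q=0,\qquad q(x,0)=\sqrt{\kappa N}\,\varphi(x). \tag{2}
$$

The initial state enters through three inverse lengths, which we assume finite:

$$
\mathcal M=\kappa N=\int|q|^2dx,\qquad K=\int|q_x(x,0)|\,dx,\qquad k_0=\|\varphi'\|_2 .
$$

We call the cloud *single-hump* if $\varphi\ge0$ rises to its maximum and then falls. Examples are Gaussian and sech profiles, and the usual condensate profiles in a box or a harmonic trap. With $\rho_0$ the initial peak density, we then have

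$$
K=2\sqrt{\kappa\rho_0}.
$$

We define the length of the cloud as $\ell=N/\rho_0$ and its gain as $G=\sup_{x,t}\rho(x,t)/\rho_0$.

The kinetic energy remains bounded. Let $k=\|\partial_{x_1}\Psi_t\|$. The inequality $\sup|f|^2\le\|f\|_2\|f'\|_2$ gives $\langle\delta(x_1-x_2)\rangle\le k$. Energy conservation then yields $k^2-\mathcal Mk\le k_0^2$, so that

$$
k\le\mathcal M+k_0 . \tag{3}
$$

## III. Many-body approach and conserved operator

The Hamiltonian (1) is solvable by the Bethe ansatz [13]. We use its quantum transmission coefficient [14]. For $\operatorname{Re}z>0$ this is $A(z)=\sum_{m\ge0}A_m$, with $A_0=1$ and

$$
A_m=(-\kappa)^m\!\!\int\limits_{y_1<x_1<\dots<y_m<x_m}\!\!e^{-z\sum_i(x_i-y_i)}\,\psi^\dagger(x_1)\cdots\psi^\dagger(x_m)\,\psi(y_1)\cdots\psi(y_m)\,dx\,dy . \tag{4}
$$

On $N$-atom states the sum is finite and analytic in $z$. Dropping the interlacing constraint and applying Young's inequality gives

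$$
\|A_m\|\le\frac1{m!}\Big(\frac{\mathcal M}{\operatorname{Re}z}\Big)^m. \tag{5}
$$

We take two facts from the literature.

- The operator $A(z)$ multiplies the Bethe eigenfunction with rapidities $k_1,\dots,k_N$ by $\prod_j[1-\kappa/(z+ik_j)]$ [14]. For bound clusters, the product is understood after cancelling common factors.
- The Bethe eigenfunctions, including bound clusters, give a complete orthogonal spectral decomposition of $H$ [15].

Hence **$A(z)$ is a normal operator that commutes with $e^{-iHt}$.**

The same operator describes photons scattering off a two-level emitter in a chiral waveguide [16]. Such an emitter stores at most one quantum, so it can carry at most one particle past any given point. The next lemma states this precisely. Fix a point $x_*$, let $X$ count the atoms to its left, and put

$$
D(z)=[A(z),X].
$$

**Lemma 1.** *For $\operatorname{Re}z\ge\kappa/2$ we have $\|A(z)\|\le1$. If $\operatorname{Re}z=\kappa/2$ and $\|\Psi\|=1$, then $\|A\Psi\|=1$, and there is an $f\in[0,1]$ such that*

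$$
\langle A\Psi|D\Psi\rangle=\|D\Psi\|^2=f. \tag{6}
$$

*Proof.* We sweep a point $s$ from left to right and evolve two wave functions: $\chi_0$, with $N$ arguments, and $\chi_1$, with $N-1$ arguments.

The function $\chi_0$ changes only when $s$ crosses one of its arguments $x_j$. It then changes by $-\sqrt{\kappa/N}\,\chi_1$, evaluated at the remaining arguments. The function $\chi_1$ obeys

$$
\partial_s\chi_1=\sqrt{\kappa N}\,\chi_{\rm in}-z\chi_1 ,
$$

where $\chi_{\rm in}$ is $\chi_0$ with one argument set to $s$, taken just before that crossing.

Start from $(\chi_0,\chi_1)=(\Psi,0)$ at $s=-\infty$. Iterating these rules generates the series (4), so $\chi_0=A\Psi$ at $s=+\infty$. The source $\chi_{\rm in}$ is square integrable in $s$, so $\chi_1\to0$. The norms change according to

$$
\begin{aligned}
\partial_s\|\chi_0\|^2&=-2\sqrt{\kappa N}\operatorname{Re}\langle\chi_{\rm in}|\chi_1\rangle+\kappa\|\chi_1\|^2,\\
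\partial_s\|\chi_1\|^2&=+2\sqrt{\kappa N}\operatorname{Re}\langle\chi_{\rm in}|\chi_1\rangle-2\operatorname{Re}z\,\|\chi_1\|^2 .
\end{aligned}
$$

Their sum is nonincreasing for $\operatorname{Re}z\ge\kappa/2$ and constant for $\operatorname{Re}z=\kappa/2$. In the latter case, the map $T$ that sends any pair at $s=x_*$ to the final $\chi_0$ is an isometry.

Let $(\chi_0,\chi_1)$ be the pair produced by $\Psi$ at $s=x_*$. In the component $\chi_1$, one atom has been removed from the left of $x_*$. Starting from $X\Psi$ therefore produces $(X\chi_0,(X+1)\chi_1)$. The rest of the sweep commutes with $X$. Hence

$$
A\Psi=T(\chi_0,\chi_1),\qquad D\Psi=T(0,\chi_1),
$$

and Eq. (6) holds with $f=\|\chi_1\|^2\le1$. ∎

## IV. Dynamical limits on quantum rogue waves

### A. Peak density at all times

Our main result is the following.

**Theorem 1.** *For all $N\ge2$, $\kappa>0$, $x$ and $t$,*

$$
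\kappa\rho(x,t)\le C\,(K^2+\kappa^2N)\,\ln^2(N+k_0/K). \tag{7}
$$

*In particular, every single-hump cloud with $k_0\le NK$ satisfies*

$$
\boxed{\,G\le C\,(1+\kappa\ell)\ln^2N\,}. \tag{8}
$$

Equation (8) follows from Eq. (7) because $K^2+\kappa^2N=\kappa\rho_0(4+\kappa\ell)$. The condition $k_0\le NK$ is mild. For a Gaussian or sech cloud wider than the healing length $(\kappa\rho_0)^{-1/2}$, one already has $k_0\lesssim K$.

The ceiling also forces a wide core. By Eq. (8), an interval that holds on average a fraction $\theta$ of the atoms has length at least $c\,\theta\ell/[(1+\kappa\ell)\ln^2N]$.

### B. Uncertainty relation and maximum principle

The proof has two parts. First, $A(z)$ fluctuates little in the initial state, and hence at all times. Second, small fluctuations of $A(z)$ are incompatible with a high density.

Write $p=z-\kappa/2$ and $\Omega_R=\{\operatorname{Re}p\ge0,\ |p|\ge R\}$. We say that a normalized state $\Psi$ has *property* $(\mathrm H_R)$ if there is a function $a$, analytic and nonzero on $\Omega_R$, such that

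$$
\|(A-a)\Psi\|\le\frac{R}{2|p|}\,|a|\qquad\text{on }\Omega_R. \tag{9}
$$

**Lemma 2.** *The state $\varphi^{\otimes N}$ has property $(\mathrm H_R)$ with $R=C_0(K+\kappa\sqrt N)$, where $C_0\ge1$ is an absolute constant.*

The proof is in Appendix A.

**Proposition.** *Let $\Psi$ be any normalized state of $N\ge2$ bosons with property $(\mathrm H_R)$ and with $k=\|\partial_{x_1}\Psi\|<\infty$. Put $\Lambda=R+\mathcal M+k$. Then at every point $x_*$,*

$$
\kappa\rho(x_*)\le CR^2\ln^2(N\Lambda/R). \tag{10}
$$

*Proof.* We study the analytic function $F=\langle\Psi|D|\Psi\rangle/a$ on $\Omega_R$.

*Step 1: uncertainty relation.* We have $D=[A-a,\,X-N/2]$ and $\|X-N/2\|=N/2$. Since $A$ is normal, $\|(A-a)^\dagger\Psi\|=\|(A-a)\Psi\|\le|a|/2$. Therefore

$$
|F|\le N/2\qquad\text{on }\Omega_R. \tag{11}
$$

*Step 2: the boundary rays.* Let $p=i\lambda$ with $|\lambda|\ge R$, and put $\delta=R/(2|\lambda|)\le1/2$. Lemma 1 and Eq. (9) give $1\le(1+\delta)|a|$. Hence $h=f/|a|^2$ lies in $[0,9/4]$. By Eq. (6),

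$$
|a|^2\,|h-F|=|\langle(A-a)\Psi|D\Psi\rangle|\le\delta|a|\sqrt f .
$$

Thus $|F-h|\le\delta\sqrt h$. For the root with $\operatorname{Re}\sqrt F\ge0$ we have $|\sqrt F+\sqrt h|\ge\sqrt h$, so $|\sqrt F-\sqrt h|\le\delta$. It follows that

$$
|F|\le3,\qquad|\operatorname{Im}\sqrt F|\le\delta\qquad\text{on the rays}. \tag{12}
$$

*Step 3: maximum principle.* We proceed as in the potential-theoretic proof of Bernstein's inequality [17]. The function

$$
\Gamma(\zeta)=\big|\operatorname{Im}\arcsin(\sqrt\zeta/2)\big|
$$

is half the Green function of the complement of $[0,4]$. It is continuous and subharmonic on $\mathbb C$.

Write $\sqrt\zeta/2=\sin(\xi+i\eta)$. Then $\Gamma=|\eta|$, $|\zeta|/4=\sin^2\xi+\sinh^2\eta$, and $\operatorname{Im}\sqrt\zeta=2\cos\xi\sinh\eta$. These identities give

$$
\tfrac12|\operatorname{Im}\sqrt\zeta|\le\sinh\Gamma\le\tfrac12\sqrt{|\zeta|},\qquad
\Gamma\le|\operatorname{Im}\sqrt\zeta|\ \ \text{if }|\zeta|\le3. \tag{13}
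$$

Consider the subharmonic function $u=\Gamma(F)$. By Eqs. (11) and (13), $u\le\ln(1+\sqrt{N/2})\le\ln N$ throughout $\Omega_R$. By Eqs. (12) and (13), $u\le R/(2|\lambda|)$ on the rays.

At real $p>R$, the arc $|p|=R$ has harmonic measure $(4/\pi)\arctan(R/p)$. The maximum principle therefore gives

$$
\begin{aligned}
u(p)&\le\frac4\pi\arctan\frac Rp\,\ln N+\frac1\pi\int_{|\lambda|>R}\frac{R}{2|\lambda|}\,\frac{p\,d\lambda}{p^2+\lambda^2}\\
&\le\frac Rp\Big[\frac4\pi\ln N+\frac1{2\pi}\ln\Big(1+\frac{p^2}{R^2}\Big)\Big].
\end{aligned}\tag{14}
$$

*Step 4: reading off the density.* Take $z$ real with $z\ge4\Lambda$, so that $z\le2p$. The operator $D_m=[A_m,X]$ is the integral (4) restricted to configurations in which one interval $(y_i,x_i)$ contains $x_*$. The kinetic energy gives

$$
\|\psi(x)\Psi\|^2\le N\Lambda,\qquad\|(\psi(x)-\psi(x_*))\Psi\|^2\le N\Lambda^2|x-x_*| .
$$

Inserting these bounds into

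$$
\langle D_1\rangle=-\kappa\int_{y<x_*<x}e^{-z(x-y)}\langle\psi^\dagger(x)\psi(y)\rangle\,dx\,dy
$$

yields $|z^2\langle D_1\rangle+\kappa\rho(x_*)|\le2\Lambda^2\sqrt{\Lambda/z}$.

For $m\ge2$, we estimate the $m-1$ intervals that miss $x_*$ as in Eq. (5). For the remaining interval we use $\|\psi(x)\Psi\|^2\le N\Lambda$. The result is

$$
|\langle D_m\rangle|\le\frac{\Lambda^2}{z^2}\,\frac{(\Lambda/z)^{m-1}}{(m-1)!}.
$$

Equations (5) and (9) also give $1/a=1+O(\Lambda/z)$. Altogether,

$$
|z^2F+\kappa\rho(x_*)|\le C\Lambda^2\sqrt{\Lambda/z}. \tag{15}
$$

Now choose $z=C_1\Lambda(\Lambda/R)^4$ with a large absolute constant $C_1$. The right side of Eq. (15) is then at most $R^2$. Since $\kappa\rho\le\Lambda^2$, we also have $|F|\le1$, so $\sinh u\le1/2$ and $\sinh u\le2u$. Using $-\operatorname{Re}F\le|\operatorname{Im}\sqrt F|^2$ and Eq. (13), we obtain

$$
\kappa\rho(x_*)\le R^2+4z^2\sinh^2u\le R^2+64\,p^2u(p)^2 .
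$$

Equation (14) and the bound $p/R\le C_1(\Lambda/R)^5$ give Eq. (10). ∎

*Proof of Theorem 1.* The operator $A$ commutes with the evolution. By Lemma 2, $\Psi_t$ therefore has property $(\mathrm H_R)$ at every time, with $R=C_0(K+\kappa\sqrt N)$. Equation (3) gives $\Lambda/R\le1+2\sqrt N+k_0/K$. The Proposition then yields Eq. (7). ∎

Quantum mechanics enters through Eq. (11). In the classical limit $N\to\infty$ at fixed $q$, that inequality becomes empty and the ceiling disappears.

### C. Comparison with mean-field focusing

To measure the strength of the ceiling, consider the single-hump cloud

$$
q(x,0)=\frac\alpha w\operatorname{sech}\frac xw,\qquad\alpha=\tfrac52,\tfrac72,\tfrac92,\dots \tag{16}
$$

It has $\ell=2w$, $\alpha^2=\kappa\ell N/4$ and $k_0\le K$.

**Theorem 2.** *For the cloud (16), let $t_*=\pi w^2/2$.*

*(a) The MF density at $(0,t_*)$ is at least $(\alpha-1/\alpha)^2\rho_0$.*

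*(b) There is an absolute constant $C_2$ such that, if $N\ge\exp(C_2\alpha^4)$, the exact density satisfies $\rho(0,t_*)\ge\alpha^2\rho_0/2$.*

The proof is in Appendix B. Part (a) and Eq. (8) bound the ratio of the exact gain to the MF gain:

$$
\frac{G}{G_{\rm MF}}\le C\Big(\frac1{\alpha^2}+\frac1N\Big)\ln^2N. \tag{17}
$$

For example, take $\kappa\ell=1$, which equals the product of coupling and box length mainly used in Ref. [9]. Then $N=4\alpha^2$, and

$$
G_{\rm MF}\ge\frac N4-2,\qquad\text{whereas}\qquad G\le C\ln^2N .
$$

Center-of-mass spreading does not explain this suppression. At time $t_*$ the center of mass has a spread of order $w/\sqrt N$. The MF peak has width of order $w/\alpha^2$, since its amplitude is of order $\mathcal M$ and Eq. (3) also holds in MF theory. In the range $\alpha^4\ll N$ and $\ln N\ll\alpha$, the center of mass is thus localized well within the MF peak. Yet the ratio (17) tends to zero there.

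### D. Atom number needed for higher-order rogue waves

Suppose a RW of order $n$ is to appear in the one-body density, on a background at least as dense as the initial peak. Then $G\ge(2n+1)^2$, and Eq. (8) requires

$$
N\ge\exp\!\big(c\,n/\sqrt{1+\kappa\ell}\,\big). \tag{18}
$$

No choice of single-hump profile with $k_0\le NK$, and no choice of waiting time, avoids this cost. At fixed $N$ and bounded $\kappa\ell$, only orders up to $C\ln N$ are possible. The unbounded gain that leads to the infinite-order RW is out of reach.

Theorem 2(b) shows that the hierarchy is not cut off at any fixed height. Let $G_{\max}(N)$ be the supremum of the gain over single-hump clouds and couplings with $\kappa\ell\le1$ and $k_0\le NK$. Choosing $\alpha$ just below $(\ln N/C_2)^{1/4}$ gives, for large $N$,

$$
c\,(\ln N)^{1/2}\le G_{\max}(N)\le C\,(\ln N)^2. \tag{19}
$$

We have not closed the gap between these exponents. The Proposition itself is optimal up to its constant, as Appendix C shows. Any smaller upper bound would need information about the initial state beyond property $(\mathrm H_R)$.

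## V. Conclusions and perspectives

We have proved that the reduced height of quantum RWs follows from a general inequality. After a release and a quench to attraction, the density gain of a single-hump condensate with bounded $\kappa\ell$ is at most of order $\ln^2N$ at all times. MF theory allows a gain of order $N$ for the same clouds. For the protocol proposed in Ref. [9], arbitrarily high peaks therefore exist in the MB dynamics, but their cost in atoms grows at least exponentially with the order.

The result has three limitations. We have not optimized $C$, so it gives no numerical prediction at $N=20$. The initial state is a pure condensate, and the walls are removed at the quench. The bound concerns the density averaged over shots, as in Ref. [9], and does not exclude tall peaks at random positions in single shots.

A natural next step is to verify property $(\mathrm H_R)$ for correlated repulsive ground states, to which the Proposition would then apply unchanged. The optimal exponent in Eq. (19), the case of permanent walls, and single-shot statistics also remain open.

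## Appendix A: Fluctuations in the initial condensate

We prove Lemma 2. Here $q=q(\cdot,0)$, so $|q|\le K/2$. On $\Omega_R$ we have $\operatorname{Re}z\ge\kappa/2$ and $|z|\ge|p|\ge R$. The constant $C_0$ is taken large.

*Classical propagator.* Let $U(x,y)$ be the propagator of the Zakharov–Shabat system

$$
\partial_x\begin{pmatrix}c_0\\c_1\end{pmatrix}=\begin{pmatrix}0&-\bar q\\q&-z\end{pmatrix}\begin{pmatrix}c_0\\c_1\end{pmatrix}. \tag{A1}
$$

Set $a(z)=U_{00}(\infty,-\infty)$. This is the series (4) with $\psi$ replaced by $q/\sqrt\kappa$, and it is analytic for $\operatorname{Re}z>0$.

Let $\sigma(x)=z\,(1-4|q|^2/z^2)^{1/2}$. The matrix in Eq. (A1) has eigenvalues $\nu=(\sigma-z)/2$ and $\nu-\sigma$. Its eigenvectors are the columns of

$$
V=\begin{pmatrix}1&2\bar q/(z+\sigma)\\2q/(z+\sigma)&1\end{pmatrix},\qquad\|V-1\|\le\frac{C|q|}{|z|},\qquad\|V^{-1}V'\|\le\frac{C|q'|}{|z|}.
$$

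We also have $\operatorname{Re}\sigma\ge\operatorname{Re}z/2\ge\kappa/4$. If $\operatorname{Re}z\ge|\operatorname{Im}z|$, this follows from $|\sigma-z|\le CK^2/|z|$. Otherwise, it follows from the same estimate and the identity $\operatorname{Re}\sigma\operatorname{Im}\sigma=\operatorname{Re}z\operatorname{Im}z$.

Write the first column of $U(x,y)$ as $E(x,y)V(x)v(x)$, with $E(x,y)=\exp\int_y^x\nu$. Then

$$
v'=\operatorname{diag}(0,-\sigma)\,v-V^{-1}V'v .
$$

Grönwall's inequality gives $|v|\le C$. Duhamel's formula then gives $v_0=1+O(K/|z|)$ and

$$
|v_1(x)|\le\frac C{|z|}\Big[|q(y)|e^{-\kappa(x-y)/4}+\int_y^xe^{-\kappa(x-x')/4}|q'(x')|\,dx'\Big].
$$

Using Young's inequality, we obtain for all $y\ge-\infty$

$$
\frac{U_{00}(x,y)}{E(x,y)}=1+O\Big(\frac K{|z|}\Big),\qquad
\kappa\int_y^\infty\Big|\frac{U_{10}(x,y)}{E(x,y)}\Big|^2dx\le\epsilon:=\frac{C(K^2+\kappa^2N)}{|z|^2}. \tag{A2}
$$

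In particular, $a\ne0$ and $|E(\infty,-\infty)|\le2|a|$. For large $C_0$ we have $\epsilon\le1/2$.

*Coherent state.* Let $|q\rangle$ be the coherent state annihilated by $\tilde\psi=\psi-q/\sqrt\kappa$. In Eq. (4), replace each $\psi$ by $q/\sqrt\kappa$ and each $\psi^\dagger$ by $\bar q/\sqrt\kappa+\tilde\psi^\dagger$. Summing the scalar terms between consecutive factors $\tilde\psi^\dagger$ gives

$$
A|q\rangle=a|q\rangle+\sum_{r\ge1}\int_{x_1<\dots<x_r}\Phi_r\,\tilde\psi^\dagger(x_1)\cdots\tilde\psi^\dagger(x_r)|q\rangle\,dx,
$$

where

$$
\Phi_r=(-\sqrt\kappa)^r\,U_{00}(\infty,x_r)\,U_{10}(x_r,x_{r-1})\cdots U_{10}(x_1,-\infty).
$$

The rearrangement is justified by Eq. (5) and the Poisson weights of $|q\rangle$.

The factors $E$ multiply to $E(\infty,-\infty)$. Integrating over $x_r,\dots,x_1$ in turn with Eq. (A2) gives $\|\Phi_r\|^2\le C|a|^2\epsilon^r$.

Let $B=\int\bar\varphi\,\psi\,dx$. Then $[B,A]|q\rangle=(B-\sqrt N)A|q\rangle$, and $B-\sqrt N$ annihilates one $\tilde\psi$ quantum. Hence

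$$
\|(A-a)|q\rangle\|^2+\|[B,A]|q\rangle\|^2\le2\sum_{r\ge1}r\|\Phi_r\|^2\le C\epsilon|a|^2. \tag{A3}
$$

*Fixed atom number.* Define

$$
d_n=\|(A-a)\varphi^{\otimes n}\|,\qquad e_n=\|[B,A]\varphi^{\otimes n}\|,
$$

and let $I$ be the set of integers in $[N,N+\sqrt N]$. The Poisson weight of each $n\in I$ in $|q\rangle$ is at least $c/\sqrt N$. Equation (A3) therefore gives

$$
\sum_{n\in I}(d_n^2+e_n^2)\le C\sqrt N\,\epsilon|a|^2 .
$$

Now $B\varphi^{\otimes n}=\sqrt n\,\varphi^{\otimes(n-1)}$, and $\|B\|\le\sqrt n$ on $n$-atom states. It follows that $d_{n-1}\le d_n+e_n/\sqrt n$. Since $\sqrt N\le|I|\le2\sqrt N$, the Cauchy–Schwarz inequality yields

$$
d_N\le\min_{n\in I}d_n+\frac1{\sqrt N}\sum_{n\in I}e_n\le C\sqrt\epsilon\,|a|\le\frac{CR}{C_0|p|}\,|a| .
$$

For large $C_0$ this is Eq. (9). ∎

## Appendix B: Focusing of the sech cloud

*Proof of Theorem 2(a).* The mechanism is the phase synchronization of solitons [4,5]. The argument below also controls the accompanying radiation.

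Set $w=1$ and $\alpha=n+\frac12$, so that $\mathcal M=2\alpha^2$. The scattering data are known [18]. In the variables of Eq. (A1):

- The zeros of $a$ in $\operatorname{Re}z>0$ are $z_l=2l$, for $l=1,\dots,n$.
- On the imaginary axis, $1-|a(i\lambda)|^2=\operatorname{sech}^2(\pi\lambda/2)$.
- The norming constants are $b_l(t)=\pm(-1)^le^{iz_l^2t/2}$, with a common sign.

At $t=\pi/2$, all $b_l$ therefore equal the same number $b=\pm1$. We work at this time.

Let $(c_0,c_1)$ be the value at $x=0$ of the solution of Eq. (A1) that tends to $(1,0)$ at $-\infty$. Both entries are bounded and analytic in $\operatorname{Re}z>0$. On the imaginary axis, $|c_0|^2+|c_1|^2=1$. For real $z\to\infty$,

$$
c_0=1-\frac{\mathcal M}{2z}+o(1/z),\qquad c_1=\frac{q(0)}z+o(1/z).
$$

Write $c^\sharp(z)=\overline{c(\bar z)}$. Since $q$ is even, the Jost solution normalized at $+\infty$ equals $(c_1^\sharp,c_0^\sharp)$ at $x=0$. Hence $a=c_0c_0^\sharp-c_1c_1^\sharp$, and $c_1=b\,c_0^\sharp$ at each $z_l$.

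The functions $J=c_0^\sharp-bc_1$ and $J^\sharp$ thus vanish at every $z_l$. On the imaginary axis, direct expansion gives

$$
|J|^2+|J^\sharp|^2=2-2b\operatorname{Re}r,\qquad r=c_0\overline{c_1^\sharp}+c_1\overline{c_0^\sharp},\qquad|r|^2=1-|a|^2 .
$$

Therefore $|JJ^\sharp|\le1+\operatorname{sech}(\pi\lambda/2)$ there. For real $z>0$, the Poisson–Jensen inequality gives

$$
\ln|J(z)J^\sharp(z)|\le2\sum_l\ln\Big|\frac{z-z_l}{z+z_l}\Big|+\frac1\pi\int\frac{z\operatorname{sech}(\pi\lambda/2)}{z^2+\lambda^2}\,d\lambda .
$$

Multiplying by $z$ and letting $z\to\infty$, we find

$$
-\mathcal M-2b\operatorname{Re}q(0)\le-4\sum_lz_l+\frac2\pi .
$$

Since $\sum_lz_l=\alpha^2-\frac14$, this gives $|q(0)|\ge\alpha^2-\frac12-\frac1\pi>\alpha^2-1$. The initial amplitude is $\alpha$, which proves (a).

*Proof of Theorem 2(b).* We use Theorem 1.1 of Ref. [12], specialized as follows. Take the Hamiltonian $-\sum_j\partial_j^2-N^{-1}\sum_{i<j}\delta(x_i-x_j)$ and product initial data whose normalized orbital has $H^2$ norm bounded by an absolute constant. Then the normalized one-body density matrix $\gamma_t$ and the MF orbital $\varphi_t$ satisfy

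$$
\Delta:=\operatorname{Tr}\big|\gamma_t-|\varphi_t\rangle\langle\varphi_t|\big|\le C|t|^{1/2}N^{-1/6}e^{C|t|}.
$$

Choose the unit of length so that $\kappa N=1/2$. Then Eq. (1) is half of this Hamiltonian. In these units $w=4\alpha^2$, $t_*=8\pi\alpha^4$ and $\|\varphi\|_{H^2}\le C$.

Both $\gamma_t$ and $\varphi_t$ have bounded kinetic energy. Replacing the field at $x=0$ by its average over an interval of length $\eta\le1$ therefore changes either normalized density by at most $C\sqrt\eta$. Consequently,

$$
\big|\rho(0,t_*)/N-|\varphi_{t_*}(0)|^2\big|\le C\sqrt\eta+\Delta/\eta .
$$

Here $\alpha^2\rho_0/N=1/8$, and part (a) gives $|\varphi_{t_*}(0)|^2\ge0.7/8$. Fix $\eta$ small and then take $C_2$ large. The error falls below $0.2/8$, which proves (b). ∎

## Appendix C: Optimality of the logarithm

Fix $R$ and choose distinct numbers $z_1,\dots,z_n\in[R/4,R/2]$. Let $q$ be the $n$-soliton profile with

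$$
a(z)=\prod_l\frac{z-z_l}{z+z_l},
$$

synchronized so that $|q(0)|=\sum_lz_l$ [5]. Its mass is $\mathcal M=2\sum_lz_l\le nR$. Set $\kappa=\mathcal M/N$ and $\varphi=q/\sqrt{\mathcal M}$.

On $\operatorname{Re}z=\kappa/2$, Lemma 1 and the identity $\langle q|A|q\rangle=a$ give

$$
\|(A-a)|q\rangle\|^2=1-|a|^2\le\sum_l\frac{2\kappa z_l}{|z+z_l|^2}\le\frac{\mathcal M^2}{N\,|z+R/4|^2}.
$$

The vector function $(z+R/4)(A-a)|q\rangle$ is analytic and grows at most linearly. By the Phragmén–Lindelöf principle, its norm is at most $\mathcal M/\sqrt N$ on the whole half-plane $\operatorname{Re}z\ge\kappa/2$.

Projecting onto $N$ atoms costs a factor $CN^{1/4}$, and $|a|\ge3^{-n}$ on $\Omega_R$. Hence $\varphi^{\otimes N}$ has property $(\mathrm H_R)$ for $N=\lceil(Cn3^n)^4\rceil$. Its density satisfies

$$
\kappa\rho(0)\ge\frac{n^2R^2}{16}\ge cR^2\ln^2N .
$$

The MF energy of $q$ is negative, so $k\le\mathcal M$ and $\ln(N\Lambda/R)\le C\ln N$. Equation (10) is therefore attained up to a constant. ∎
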